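\documentclass[reqno]{amsart}
\usepackage{fullpage,amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Rem}[Theorem]{Remark}
\newtheorem{Exa}[Theorem]{Example}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcI}{\mathcal{I}}
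\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\msA}{\mathscr{A}}
\newcommand{\msK}{\mathscr{K}}
\newcommand{\msR}{\mathscr{R}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\vt}{\mathbin{\bar{\otimes}}}

\title{Quantum real semisimple Lie groups of equal rank as measured quantum groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $0<q<1$, and let $L$ be a real form of a simply connected complex semisimple group, containing a compact Cartan subgroup. We construct a measured quantum groupoid with finite base which integrates the Hopf $*$-algebra $\mcO_q(L)$. Its unitary representations form the same monoidal category as those of the coideal double quantizing $L$. This gives a counterpart of the Koelink--Kustermans quantum $SU(1,1)$ for $SU(p,r)$, $Sp(2n,\R)$ and all other groups of equal rank. We also show that the two canonical representations of the coideal double are unitarily equivalent.
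\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a simply connected complex semisimple group, and let $0<q<1$. As \emph{Hopf $*$-algebras}, the real forms of the quantized function algebra $\mcO_q(G)$ are easily listed \cite{Twi92}. For a non-compact form the generators become unbounded operators, and one has to find a von Neumann algebra on which their coproduct still makes sense. Woronowicz showed that the direct approach already fails for $SU(1,1)$ \cite{Wor91}. Korogodsky proposed to add a second component \cite{Kor94}, and from this Koelink and Kustermans built a locally compact quantum group quantizing the normalizer of $SU(1,1)$ in $SL(2,\C)$ \cite{KK03}. We know of no construction of this kind for the non-compact groups $SU(p,r)$ with $p+r\geq3$, or for $Sp(2n,\R)$ with $n\geq 2$.

A way around these difficulties was found in \cite{DCDT24a,DeC24a}. Let $U\subseteq G$ be the compact form and $K=U^\theta$ a symmetric subgroup, with associated real form $L$. The quantum symmetric space $B=\mcO_q(K\backslash U)$ is a coideal of $\mcO_q(U)$, and its \emph{Drinfeld double} $\mcD=\mcD(B,\mcI)$ quantizes the convolution algebra of $L$. For $SL(2,\R)$, its unitary dual was found in \cite{DCDT24a} and its regular representation was decomposed in \cite{DeC24b}. The algebra $\mcD$ has no coproduct, yet its representations have a tensor product. One would like to know which object they are the representations of, and how that object relates to the Hopf $*$-algebras above.

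In this paper, we settle both problems when $\theta$ is inner, that is, when $L$ has a compact Cartan subgroup. The answer is a quantum \emph{groupoid} with a finite base. Its classical model is as follows. Let $T\subseteq U$ be a maximal torus, and let $\OO\subseteq T$ be the Weyl group orbit of an element whose adjoint action is conjugate to $\theta$. Then $\OO\cong W/W_K$, and the sets
\[
G_{xy}=\{g\in G\mid g^*xg=y\},\qquad x,y\in\OO,
\]
form a transitive groupoid with isotropy groups $G_{xx}\cong L$. For fixed $x$, the sets $G_{xy}AN$ are the open $(G_{xx},AN)$-double cosets in $G$. Imposing $\sY^*x\sY=y$ on the matrices $\sY$ of generators of $\mcO_q(G)$ defines a $*$-algebra $\mcO_q(G_{xy})$. For $x=y$, this is a Hopf $*$-algebra $\mcO_q(L)$.

\begin{Theorem*}[Theorems \ref{TheoGroupoid}, \ref{TheoRep} and \ref{TheoFunct}]
Let $\theta$ be an inner involution of $U$. For one such orbit $\OO$, there is a measured quantum groupoid $\LL=(N,\Delta_N,\psi)$ with base $\OO$ and the following properties.
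\begin{enumerate}
\item It is transitive and unimodular, and $N\cong \mcB(\ell^2)\vt L^\infty(T)$.
\item Its W$^*$-tensor category of unitary representations is equivalent to the one of $\mcD$.
\item Each $\mcO_q(G_{xy})$ is faithfully represented by closable operators affiliated with $N$, and $\Delta_N$ extends the algebraic coproduct
\[
\sY_{xz}(\xi,\eta)\mapsto\bigoplus_{y\in\OO}\sum_a\sY_{xy}(\xi,e_a)\otimes\sY_{yz}(e_a,\eta).
\]
\end{enumerate}
\end{Theorem*}

For $SU(1,1)$ the base has two points, which correspond to the two components used by Korogodsky. For $SU(p,r)$ it has $\binom{p+r}{p}$ points. We stress that we obtain a quantum groupoid and not a quantum group, and that we do not treat outer involutions.

The main idea is due to De Commer. He showed that an ergodic action of a compact quantum group on a type $I$ factor produces a new locally compact quantum group \cite{DeC11a}, and he recovered the Koelink--Kustermans example in this way \cite{DeC11b}. We apply a version of this for finite sums of factors to the von Neumann algebra of $B$. The required structure of that von Neumann algebra is known for the Podle\'s spheres, where it is the main tool of \cite[Section 5]{DeC24b}. Our derivation in general uses the highest weight theory of \cite{DeC13}, the methods of Levendorskii and Soibelman \cite{LS91}, and a form of the `shapes' introduced in type $A$ by De Commer and Moore \cite{DCMo24,Moo25}. The points of $\OO$ correspond to the open symplectic leaves of $K\backslash U$ in the sense of \cite{FL04}.

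As a by-product, we answer a question from \cite[Section 6]{DeC24b}: the regular representation of $\mcD$ is unitarily equivalent to its second canonical representation (Theorem \ref{TheoSecond}).

The paper is arranged as follows. The \emph{first section} collects what we need about quantum symmetric pairs. The \emph{second section} determines the von Neumann algebra of $B$. The \emph{third section} constructs $\LL$ and its invariant weight. In the \emph{fourth section} we compare representation categories, and in the \emph{fifth section} we realize the algebras $\mcO_q(G_{xy})$. We close with some open problems.

\medskip
\emph{Conventions}

We write $\odot$ for algebraic tensor products and $\vt$ for von Neumann algebraic ones. Inner products are linear on the right. A representation of a $*$-algebra on a Hilbert space is a $*$-representation by bounded operators. If an operator $z\neq0$ is a scalar multiple of a positive operator, $\ph(z)$ denotes the phase of that scalar.

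\section{Preliminaries}

\subsection{Quantized enveloping algebras and function algebras}

We use the conventions of \cite[Section 1]{DCM20}. Let $Q\subseteq P$ be the root and weight lattices. We write $\alpha_i,s_i,\varpi_i$ for the simple roots, simple reflections and fundamental weights, and we put $\rho=\sum_i\varpi_i$ and $\kappa_i=2\varpi_i-\alpha_i$. Note that $\kappa_i$ is dominant. The Hopf $*$-algebra $U_q(\mfg)$ has generators $E_i,F_i$ and $K_\omega$ for $\omega\in P$, with $K_i=K_{\alpha_i}$, $\Delta(E_i)=E_i\otimes1+K_i\otimes E_i$ and $E_i^*=F_iK_i$. The subalgebra generated by the $E_i$ is $U^+$. For fixed $i$, the one generated by $E_i,F_i$ and the $K_\omega$ is $U_i$.

By $V,V'$ we denote finite-dimensional admissible unitary modules, with orthonormal weight bases $e_a$. The simple module $V_\lambda$ has a unit highest weight vector $v_\lambda$. For $u\in W$, let $v_{u\lambda}$ be the unit vector of weight $u\lambda$ which is a positive multiple of $F_{i_1}^{a_1}\cdots F_{i_k}^{a_k}v_\lambda$, for a reduced word $u=s_{i_1}\cdots s_{i_k}$. It does not depend on the word \cite[39.3.7]{Lus94}. We use the same notation at $q=1$. Induction on $\ell(u)$ shows that $v_{u(\lambda+\mu)}=v_{u\lambda}\otimes v_{u\mu}$ in $V_{\lambda+\mu}\subseteq V_\lambda\otimes V_\mu$. It also shows that, in $V_{\kappa_i}\subseteq V_{\varpi_i}\otimes V_{\varpi_i}$,
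\begin{equation}\label{EqKappa}
v_{u\kappa_i}=c_1\,v_{u\varpi_i}\otimes v_{us_i\varpi_i}-c_2\,v_{us_i\varpi_i}\otimes v_{u\varpi_i}\quad\textrm{with }c_1,c_2>0,\qquad\textrm{if }\ell(us_i)>\ell(u).
\end{equation}

The universal $R$-matrix is $\msR=(1+\sum_{\beta>0}\widetilde\msR_\beta)\,q^{-(\wt,\wt)}$. Here the first leg of $\widetilde\msR_\beta$ lies in $U^+$ and has degree $\beta$, and $\widetilde\msR_{\alpha_i}=(q_i^{-1}-q_i)E_i\otimes F_i$. We have $\msR^*=\msR_{21}$, and $\msR^*\msR$ is a positive scalar on each isotypical component of $V\otimes V'$.

Let $A=\mcO_q(U)$, with unitary corepresentation matrices $\sU=\sU_V$ and entries $\sU(\xi,\eta)$. It is a Noetherian domain, and $\msR\sU_1\sU_2=\sU_2\sU_1\msR$. Weights of elements of $A$ refer to the action $X\rhd a=a_{(1)}X(a_{(2)})$. The Haar state $\Phi$ has modular automorphism $a\mapsto K_{-2\rho}\rhd a\lhd K_{-2\rho}$. We write $\pi_\reg$ for its GNS-representation on $L^2(A)$, and $\msA=\pi_\reg(A)''$. The counit is bounded for the norm of $\msA$.

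Put $\pi*\pi'=(\pi\otimes\pi')\Delta$. Let $\pi_i$ be the representation of $A$ on $\ell^2(\N)$ which factors through the $i$-th copy of $\mcO_{q_i}(SU(2))$, where the first column $(\sa,\sfc)$ of the fundamental matrix acts by
\[
\sa e_k=(1-q_i^{2k})^{1/2}e_{k-1},\qquad \sfc e_k=q_i^ke_k.
\]
Let $\pi_T$ be the representation of $A$ on $L^2(T)$ by restriction to $T$, and let $\pi_{w_0}$ be the product of the $\pi_i$ along a reduced word for the longest element $w_0$. By \cite{LS91,RY01}, $\pi_\reg$ is a multiple of $\pi_{w_0}*\pi_T$, and $\msA\cong\mcB(\ell^2)\vt L^\infty(T)$ accordingly. The operators $\pi_\reg(\sU(v_{w_0\lambda},v_\lambda))$ are normal and injective.

\subsection{Quantum symmetric spaces}

Let $\theta$ be an inner involution of $U$ in maximally split position. Its Satake diagram has a set of black nodes with root lattice $Q_\bullet$, semisimple subalgebra $\mfg_\bullet$ and longest element $w_\bullet$. On $P$ we have $\theta=w_\bullet w_0$.

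Let $I\subseteq U_q(\mfg)$ be Letzter's left coideal $*$-subalgebra, normalized as in \cite[Section 4]{DCM20}. It contains $U_q(\mfg_\bullet)$. We put
\[
B=\{b\in A\mid X(b_{(1)})b_{(2)}=\varepsilon(X)b\textrm{ for all }X\in I\},
\]
and write $\alpha=\Delta_{\mid B}$ for its coaction. As a module, $B$ is the multiplicity-free sum of the $V_\mu$ with $\mu$ dominant and in $(1-\theta)P$ \cite{Let03}.

\begin{Theorem}[\cite{BK19}, {\cite[Section 4]{DCM20}}]
There are an invertible element $\msK\in\prod_\lambda\End(V_\lambda)$ and a central element $\omega\in U$ such that
\begin{enumerate}
\item[(K1)] $\msK$ commutes with $I$,
\item[(K2)] $\Delta(\msK)=\msR^{-1}\msK_1\msR\msK_2$,
\item[(K3)] $\msK^*=\omega\msK$,
\item[(K4)] $\msK v_\lambda\in\C^\times v_{\theta\lambda}$ for all dominant $\lambda$.
\end{enumerate}
\end{Theorem}

Property (K4) is read off from the factorization of $\msK$ into braid operators, a Cartan element and the quasi $K$-matrix. In \cite{DCM20}, $\msK$ is rescaled on each $V_\lambda$ to become self-adjoint, at the cost of a sign in (K2). Undoing the rescaling produces $\omega$.

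We use nothing else about $I$, so our results also hold for other parameters whenever the above properties do. This includes all the Podle\'s spheres $S_t^2$ of \cite{DeC24b}, for which $\msK$ is proportional in spin $1/2$ to the matrix $L_t$ used there.

Put $\sZ=\sU^*\msK\sU$, and $z_\lambda=\sZ(v_\lambda,v_\lambda)$. By (K1), the entries of $\sZ$ lie in $B$. The entry $\sZ(\xi,\eta)$ has weight $\wt\eta-\wt\xi$. We have $\sZ^*=\omega\sZ$, and $\alpha$ sends $\sZ$ to $\sU^*\sZ\sU$, with $\sU$ in the second tensor factor. From (K2), and from naturality with respect to the braiding, we get
\begin{equation}\label{EqFusion}
\msR^*\msR\,\sZ_{V\otimes V'}=\msR^*\sZ_1\msR\sZ_2=\sZ_2\msR^*\sZ_1\msR.
\end{equation}

The next lemma is proved in \cite{DCM20} outside of five exceptional types.

\begin{Lem}\label{LemSpan}
The entries of the matrices $\sZ_V$ span $B$.
\end{Lem}
\begin{proof}
By \eqref{EqFusion} and the triangularity of $\msR$, their span $B'$ is a right coideal $*$-subalgebra. Let $\lambda$ be dominant. By (K4), $\sZ(v_{\theta\lambda},v_\lambda)$ is a non-zero vector of weight $\lambda-\theta\lambda$, and it lies in a quotient of $V_\lambda^*\otimes V_\lambda$. Hence $B'$ contains some $V_\mu$ with $\lambda-\theta\lambda\leq\mu\leq\lambda-w_0\lambda$. The outer terms differ by an element of $Q_\bullet$. So $\mu-(\lambda-\theta\lambda)$ is both fixed and negated by $\theta$, and $\mu=\lambda-\theta\lambda$.

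For any $V_\mu\subseteq B$, we can therefore write $\mu'=\mu''+\mu$ with $V_{\mu'},V_{\mu''}\subseteq B'$. Since $A$ is a domain, highest weight vectors can be chosen with $b_{\mu'}=b_{\mu''}b_\mu$. Then $\Phi(b_\mu^*b_{\mu''}^*b_{\mu'})\neq0$, so $b_{\mu''}^*b_{\mu'}\in B'$ has a non-zero component in $V_\mu$.
\end{proof}

Thus $B$ is a quotient of the \emph{reflection equation algebra}, defined by the first equality in \eqref{EqFusion} and naturality in $V$. We recall that this algebra embeds into $U_q(\mfg)$ by
\begin{equation}\label{EqEmbed}
\sZ_V\mapsto\msR_{01}\msR_{10},\qquad z_\lambda\mapsto K_{-2\lambda},
\end{equation}
where the leg $0$ is $U_q(\mfg)$ and the leg $1$ is $V$. Its localisation at the $z_\lambda$ is the subalgebra generated by the $E_i$, the $F_iK_i$ and the $K_{2\nu}$. See \cite[Section 7.1]{Jos95} and \cite[Section 2]{DCM20}. The element $\Tr(K_{2\rho}\sZ_V)$ is invariant. It acts on a module of highest weight $\Lambda$ by $\sum_aq^{-2(\wt e_a,\Lambda+\rho)}$.

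\section{The von Neumann algebra of a quantum symmetric space}

Let $M$ be the weak closure of $B$ in $\msA$, acting faithfully on $L^2(B)$. The coaction extends to $\alpha:M\to M\vt\msA$. It is implemented by the unitary
\[
\VV:L^2(B)\otimes L^2(A)\to L^2(B)\otimes L^2(A),\qquad b\otimes a\mapsto\alpha(b)(1\otimes a),
\]
which lies in $\mcB(L^2(B))\vt\msA$ and is a direct sum of finite-dimensional corepresentations. In particular, if a representation of $B$ is normal on $M$, so is its product with any representation of $A$.

\subsection{Corners}

Let $\pi$ be a representation of $B$. We call a pair $(\xi,\eta)$ of weight vectors in $V$ a \emph{corner} for $\pi$ if $\pi(\sZ(E\xi,E'\eta))=0$ for all homogeneous $E,E'\in U^+$ which are not both of degree zero. Its \emph{value} is $\pi(\sZ(\xi,\eta))$. The pair $(v_\lambda,v_\lambda)$ is always a corner.

\begin{Lem}\label{LemCorner}
Let $(\xi,\eta)$ be a corner with weights $(\mu,\nu)$ and value $z$. For weight vectors $\xi',\eta'\in V'$ and $b\in B$,
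\begin{align}
\pi\big(\langle\xi\otimes\xi',\msR^*\msR\,\sZ_{V\otimes V'}\,\eta\otimes\eta'\rangle\big)&=q^{-(\mu+\nu,\wt\xi')}\,z\,\pi(\sZ(\xi',\eta')),\label{EqCornerProd}\\
z\,\pi(b)&=q^{-(\mu+\nu,\wt b)}\,\pi(b)\,z.\label{EqCornerComm}
\end{align}
If $\pi$ is irreducible and $z\neq0$, then $z$ is a scalar multiple of an injective positive operator.
\end{Lem}
\begin{proof}
Take matrix coefficients in \eqref{EqFusion}. In the last two expressions, the off-diagonal part of $\msR$ raises $\xi$ or $\eta$, so only the diagonal part contributes. This gives both formulas. Taking adjoints, $z^*$ satisfies \eqref{EqCornerComm} as well. If $\pi$ is irreducible and $z\neq0$, the kernels of $z$ and $z^*$ are then invariant, hence zero. Moreover $|z|$ satisfies \eqref{EqCornerComm}, so the unitary part of $z$ commutes with $\pi(B)$.
\end{proof}

\begin{Lem}\label{LemMod}
We have $\Phi(bb')=\Phi(b'(K_{-2\rho}\rhd b))$ for $b,b'\in B$, and $z_\rho$ is injective on $L^2(B)$.
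\end{Lem}
\begin{proof}
Let $\chi(b)$ be the orthogonal projection of $b\lhd K_{-2\rho}$ onto $B$. Then $\chi$ is a module map, and $\Phi(bb')=\Phi(b'(K_{-2\rho}\rhd\chi(b)))$. By \eqref{EqCornerComm} we have $\Phi(z_\lambda b')=\Phi(b'z_\lambda)$, as both sides vanish on vectors $b'$ of non-zero weight. Hence $\chi(z_\lambda)=z_\lambda$. The vector $v_\lambda^*\otimes v_\lambda$ generates $V_\lambda^*\otimes V_\lambda$, so $\chi=\id$ by Lemma \ref{LemSpan}.

The projection $e$ onto the kernel of $z_\rho$ is central in $M$. Suppose that $e\neq0$. As $\sZ_{V_\rho}$ is invertible, there is a vector $\xi$ of maximal weight $\mu$ such that $z=e\sZ(\xi,v_\rho)\neq0$, and $\mu<\rho$. This is a corner for $b\mapsto eb$, so $zz^*=q^{|\rho|^2-|\mu|^2}z^*z$. On the other hand, $\Phi(zz^*)=q^{-2(\rho,\rho-\mu)}\Phi(z^*z)$. Hence $|\rho|^2-|\mu|^2<0$, which is impossible for a weight of $V_\rho$.
\end{proof}

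\subsection{Highest weight representations}

\begin{Prop}\label{PropHW}
Let $\pi$ be an irreducible representation of $B$ on $H$ with $\pi(z_\rho)\neq0$. The joint eigenvectors of the $z_\lambda$ span a dense subspace $H^0$. Through \eqref{EqEmbed}, it is a simple highest weight module for $U_q(\mfg)$. Define $h\in\Hom(P,\C^\times)$ by letting $q^{2(\lambda,\rho)}h(\lambda)$ be the eigenvalue of $z_\lambda$ on the highest weight vector.

Then $h$ determines $\pi$, and all parameters $h$ which occur lie in a single $W$-orbit. The phase $x\in T$ of $h$ satisfies $x^2=\omega^{-1}$, so $\beta(x)=\pm1$ for all roots $\beta$.
\end{Prop}
\begin{proof}
Since $z_\lambda z_\mu=z_{\lambda+\mu}$, Lemma \ref{LemCorner} shows that each $\pi(z_\lambda)$ is injective with scalar phase. By \eqref{EqCornerComm}, the spectral projections of $|\pi(z_\lambda)|$ for sets invariant under $q^{2(\lambda,Q)}$ commute with $\pi(B)$. So these operators are diagonalizable, and their joint eigenvalues form part of one coset of $Q$. After choosing a square root of one joint eigenvalue, $H^0$ becomes a $U_q(\mfg)$-module.

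A joint eigenvector on which $|z_\rho|$ is maximal is killed by the $E_i$. It generates a dense submodule with finite-dimensional weight spaces, which must be $H^0$. Any proper submodule is orthogonal to this vector, hence to $H^0$. So $H^0$ is simple, and $h$ determines both the module and its inner product.

The invariant elements $\Tr(K_{2\rho}\sZ_V)$ are scalars in $B$, and they act by $\sum_ah(\wt e_a)$. This determines $Wh$. The last claim follows from $z_\lambda^*=\lambda(\omega)z_\lambda$.
\end{proof}

We write $H_h$ for this representation, and we put $z_\nu=K_{-2\nu}$ on $H_h^0$ for all $\nu\in P$. Disintegrating $L^2(B)$ into irreducibles, Lemma \ref{LemMod} and Proposition \ref{PropHW} show that
\begin{equation}\label{EqBlocks}
M=\bigoplus_h\mcB(H_h)
\end{equation}
for a finite set of parameters $h$.

\begin{Lem}\label{LemGauss}
Let $h$ have phase $x$. There are operators $\sT=\sT_V$ on $H_h^0\otimes V$, natural in $V$ and with entries in $U_q(\mfg)$, which are upper triangular with diagonal entries $|z_{\wt e_a}|^{1/2}$ and satisfy
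\begin{equation}\label{EqT}
\sT_{V\otimes V'}=\sT_1\sT_2,\qquad (\sT_1\msR)\sZ_2=\sZ_2(\sT_1\msR),\qquad\sZ=\sT^*x\sT.
\end{equation}
\end{Lem}
\begin{proof}
Each $K_{-\nu}$ has constant phase $\nu(t)$ on $H_h^0$, for some $t\in T$ with $t^2=x$. Put $\sT=t^{-1}\msR_{10}$ and $\sT'=\msR_{01}t^{-1}$, with $t$ acting on $V$. The first identity follows from $(\Delta\otimes\id)\msR=\msR_{13}\msR_{23}$. The second holds because $\msR_{10}\msR_{12}$ is $(\id\otimes\Delta^{\mathrm{op}})\msR$ in the legs $(1;0,2)$, and $\msR_{02}\msR_{20}$ commutes with the image of $\Delta^{\mathrm{op}}$.

Finally $\sZ=\sT'x\sT$, while $\sZ=\omega^{-1}\sZ^*=\sT^*x\sT'^*$. Both $\sT'$ and $\sT^*$ are lower triangular with the same diagonal. So $\sT'=\sT^*$ by uniqueness of the Gauss decomposition.
\end{proof}

For a Hilbert space $\mcK$, we call a vector of $H_h\otimes\mcK$ \emph{smooth} if it lies in the domain of all powers of $|z_\rho|^{-1}\otimes1$. The smooth vectors form a Fr\'echet space $\mcS(H_h\otimes\mcK)$, in which $H_h^0\odot\mcK$ is dense. The algebra $U_q(\mfg)$ acts continuously on it, since its elements act by finite sums of terms $bK_\nu$ with $b\in B$ homogeneous.

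\begin{Lem}\label{LemMove}
Let $H_h$ occur in \eqref{EqBlocks}, with phase $x$. If $\alpha_i(x)=1$, then $H_h*\pi_i$ is a multiple of $H_h$. If $\alpha_i(x)=-1$, it is a sum of non-zero multiples of $H_h$ and $H_{s_ih}$. In both cases, the smooth highest weight vectors of each parameter are dense among all highest weight vectors of that parameter.
\end{Lem}
\begin{proof}
Let $\left(\begin{smallmatrix}z&X'\\X&z'\end{smallmatrix}\right)$ be the compression of $\sZ_{V_{\varpi_i}}$ to the span of $v_{\varpi_i}$ and $v_{s_i\varpi_i}$. By \eqref{EqEmbed}, $X$ and $X'$ are non-zero multiples of $E_iK_{-2\varpi_i}$ and $F_iK_{-\kappa_i}$. With $c=z'+q_i^2z$ and $d=q_i^2z_{\kappa_i}$, a computation in $U_i$ gives
\[
X'X=-z^2+cz-d,\qquad XX'=-q_i^4z^2+q_i^2cz-d.
\]
The elements $c$, $d$ and $z_{\varpi_j}$ for $j\neq i$ commute with these four entries. They are invariant under $U_i$, so they act on $H_h*\pi_i$ through the first factor only. Also $X'=\varpi_i(x)^2X^*$.

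Let $H'\subseteq H_h$ be the subspace on which all $|z_{\varpi_j}|$ with $j\neq i$ are maximal. It has an orthonormal basis $\xi_0,\xi_1,\ldots$, obtained by applying $X'$ to the highest weight vector. On $H'$ the elements $c,d$ are scalars. The polynomial $\zeta^2-c\zeta+d$ has roots
\[
\zeta_0=q^{2(\varpi_i,\rho)}h(\varpi_i),\qquad\zeta_1=q^{2(\varpi_i,\rho)}h(s_i\varpi_i),
\]
and $\zeta_1/\zeta_0$ is real with sign $\alpha_i(x)$. We find
\begin{equation}\label{EqNorm}
z\xi_k=q_i^{2k}\zeta_0\,\xi_k,\qquad\|X'\xi_k\|^2=|\zeta_0|^2(1-q_i^{2k+2})(q_i^{2k+2}-\zeta_1/\zeta_0).
\end{equation}

Since $\alpha(B)(1\otimes A)=B\odot A$, the subspace $H'\otimes\ell^2(\N)$ is cyclic for $H_h*\pi_i$. It is again the subspace where the $|z_{\varpi_j}|$ are maximal. So it meets every irreducible summand, and therefore contains its highest weight vector. That vector is killed by $X$, so $z$ acts on it by $\zeta_0$ or $\zeta_1$. Thus only the parameters $h$ and $s_ih$ can occur.

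If $\alpha_i(x)=1$, then \eqref{EqNorm} forces $\zeta_1/\zeta_0=q_i^{2m}$ for some $m\geq1$, and $H'$ is finite-dimensional. So all vectors of $H'\otimes\ell^2(\N)$ are smooth. The parameter $s_ih$ has the inverse ratio, so it does not occur.

If $\alpha_i(x)=-1$, then $H'$ is infinite-dimensional. On $H'\otimes\ell^2(\N)$, the element $z$ acts by
\[
z\otimes\sa^*\sa+X'\otimes\sa^*\sfc+X\otimes\sfc\sa+z'\otimes\sfc^2.
\]
For each $m$, this preserves the span of the $\xi_k\otimes e_{k+m}$. Up to the phase $\varpi_i(x)$, it is there a Jacobi matrix with diagonal entries $O(q_i^{2k})$ and off-diagonal entries of exact order $q_i^k$. Such a matrix is indefinite, so both parameters occur. The highest weight vectors are the eigenvectors with eigenvalue $\zeta_0$ or $\zeta_1$. An eigenvector $(f_k)$ of one of these Jacobi matrices, with non-zero eigenvalue, satisfies $|f_k|\leq Cq_i^k\max_{|l-k|\leq1}|f_l|$. By iteration it decays faster than any exponential, so it is smooth.
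\end{proof}

\subsection{The real form}

We still have to show that the phases $x$ belong to $\theta$. We do this by connecting the counit to a highest weight representation.

\begin{Lem}\label{LemShape}
Let $\pi$ be irreducible. There is an involution $w=w(\pi)\in W$ such that every corner with non-zero value has weights $(w\nu,\nu)$ for some $\nu$. For dominant $\lambda$, the pair $(v_{w\lambda},v_\lambda)$ is a corner with non-zero value.
\end{Lem}
\begin{proof}
Take two non-zero corner values, with weights $(\mu,\nu)$ and $(\mu',\nu')$. They are multiples of injective positive operators, so they can only $q$-commute by commuting. By \eqref{EqCornerComm}, $(\mu+\nu,\nu'-\mu')=0=(\mu'+\nu',\nu-\mu)$. Equivalently,
\[
(\mu,\mu')=(\nu,\nu'),\qquad(\mu,\nu')=(\nu,\mu').
\]
As $\sZ_{V_\lambda}$ is invertible, there is a non-zero corner with weights $(\mu_\lambda,\lambda)$. From $|\mu_\rho|=|\rho|$ we get $\mu_\rho=w\rho$ for some $w\in W$. From $(w^{-1}\mu_\lambda,\rho)=(\lambda,\rho)$ we get $\mu_\lambda=w\lambda$. The first identity now gives $\mu=w\nu$ in general, and the second gives $w^2=1$.
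\end{proof}

Write $y_\nu=\pi(\sZ(v_{w\nu},v_\nu))$ for an extremal weight $\nu$. By \eqref{EqCornerProd}, $\ph(y_\lambda)$ is multiplicative in the dominant weight $\lambda$. Hence there is a unique $n(\pi)\in N_U(T)$ such that, in the classical modules,
\[
n(\pi)v_\lambda=\ph(y_\lambda)v_{w\lambda}.
\]
If $w=1$, then $\pi$ is as in Proposition \ref{PropHW} and $n(\pi)$ is the phase of its parameter.

\begin{Lem}\label{LemAscent}
If $w(\pi)\neq1$, there is an irreducible $\pi'$ with $\ell(w(\pi'))<\ell(w(\pi))$ and with $n(\pi')$ conjugate to $n(\pi)$ in $U$.
\end{Lem}
\begin{proof}
Write $w=w(\pi)$ and $n=n(\pi)$. Choose $i$ with $w\alpha_i<0$, and drop the index from $s_i,\varpi_i,\kappa_i$. Any non-zero $\pi(\sZ(\xi,\eta))$ can be raised to a non-zero corner value. For weight vectors $\xi\in V_\lambda$ and $\eta\in U_iv_\lambda$, Lemma \ref{LemShape} therefore gives
\begin{equation}\label{EqVanish}
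\pi(\sZ(\xi,\eta))\neq0\quad\Rightarrow\quad\wt\xi\leq ws\lambda,\textrm{ with equality only if }\wt\eta=s\lambda.
\end{equation}
So $(v_{ws\lambda},v_{s\lambda})$ is a corner, and $(v_{ws\varpi},v_\varpi)$ is a corner with value zero.

Apply $\msR^*\msR\sZ$ to $v_\kappa\in V_\varpi\otimes V_\varpi$, and pair the result with $v_{ws\varpi}\otimes v_{w\varpi}$. By \eqref{EqKappa} for $u=1$ and $u=ws$, and by \eqref{EqCornerProd}, we find $y_{s\varpi}y_\varpi\in\R_{<0}\,y_\kappa$. The same computation at $q=1$, with $n\otimes n$ in place of $\sZ$, then shows that
\begin{equation}\label{EqPhase}
nv_{s\varpi}=\ph(y_{s\varpi})v_{ws\varpi}.
\end{equation}

Put $w^+=sws$ if $w\alpha_i\neq-\alpha_i$, and $w^+=ws$ otherwise. Then $\ell(w^+)<\ell(w)$. The weight $w^+\lambda$ is the highest weight of $V_\lambda$ on the line $ws\lambda+\mathbb{Z}\alpha_i$. By \eqref{EqVanish}, $(v_{w^+\lambda},v_\lambda)$ is a corner for $\pi*\pi_i$. Call its value $y_\lambda^+$. We will see that the product of the $y_\lambda^+$ over the fundamental weights is non-zero. We then take for $\pi'$ an irreducible representation weakly contained in $\pi*\pi_i$ which does not kill this product, so that $w(\pi')=w^+$.

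Suppose that $w\alpha_i\neq-\alpha_i$. Then $ws\lambda$ is the lowest weight of $U_iv_{w^+\lambda}$. By \eqref{EqVanish}, $y_\lambda^+$ is a positive multiple of $y_{s\lambda}\otimes\sfc^m$ for some $m\geq0$. With \eqref{EqPhase}, this gives $n(\pi')=\bar s^{-1}n\bar s$, where $\bar s=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ in the $i$-th copy of $SU(2)$.

Suppose that $w\alpha_i=-\alpha_i$. Then $y_{\varpi_j}^+=y_{\varpi_j}\otimes1$ for $j\neq i$. With $y=\pi(\sZ(v_{w\varpi},v_{s\varpi}))$, we have
\[
J:=y^+_\varpi=y_{s\varpi}\otimes\sa^*\sfc+y_\varpi\otimes\sfc\sa+y\otimes\sfc^2\neq0.
\]
The weights of $y_\varpi$, $y_{s\varpi}$ and $y$ are negated by $w$, so these operators commute by \eqref{EqCornerComm}. By Lemma \ref{LemCorner}, $J$ is normal. The $(1,0)$-entry of $J^*J=JJ^*$ reads $y_{s\varpi}y^*=y_\varpi^*y$, so $y$ is normal. The $(0,0)$-entry then gives $|y_{s\varpi}|=|y_\varpi|$.

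Hence $J=abJ^*$, where $a=\ph(y_{s\varpi})$ and $b=\ph(y_\varpi)$. So in $\pi'$, the phase of $J$ is an eigenvalue of $\left(\begin{smallmatrix}0&a\\b&0\end{smallmatrix}\right)$. By \eqref{EqPhase}, this is the matrix of $n$ from the basis $v_\varpi,v_{s\varpi}$ to the basis $v_{ws\varpi},v_{w\varpi}$. Therefore $n(\pi')=g^{-1}ng$, for an element $g$ of the $i$-th copy of $SU(2)$ which diagonalizes this matrix.
\end{proof}

\begin{Theorem}\label{TheoBlocks}
The parameters in \eqref{EqBlocks} have distinct phases, and these phases form one $W$-orbit $\OO\subseteq T$. For $x\in\OO$, the automorphism $\Ad(x)$ is conjugate to $\theta$. In particular,
\[
M=\bigoplus_{x\in\OO}\mcB(H_x),\qquad\OO\cong W/W_K.
\]
If $\theta\neq\id$, all $H_x$ are infinite-dimensional.
\end{Theorem}
\begin{proof}
The representation $H_h*\pi_\reg$ has $\Phi$ as a vector state, so it contains all blocks of \eqref{EqBlocks}. Also $H_h*\pi_T$ is a multiple of $H_h$, since $T$ fixes the $z_\lambda$. By Lemma \ref{LemMove}, the parameters thus form a single class under the moves $h\mapsto s_ih$ with $\alpha_i(x)=-1$. If $\alpha_i(x)=1$, then $s_i$ fixes $x$. So the phases form a $W$-orbit.

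Let $u$ be a product of moves starting at $h$. It keeps the positive roots $\beta$ with $\beta(x)=1$ positive. As $U$ is simply connected, the stabilizer of $x$ is the Weyl group of these roots. So $ux=x$ forces $u=1$, and the phases are distinct. If $x$ is not central, then $\alpha_i(x)=-1$ for some $i$, and $H_x$ is infinite-dimensional by \eqref{EqNorm}.

By Lemma \ref{LemAscent} and Proposition \ref{PropHW}, $n=n(\varepsilon)$ is conjugate to the elements of $\OO$. Hence $\Ad(n)$ is an involution. By (K4), it acts on $P$ as $\theta$. We claim that it is trivial on $\mfg_\bullet$. It then has the Satake diagram of $\theta$, which finishes the proof.

Let $j$ be a black node, and write $\varpi=\varpi_j$. By (K1), $\msK$ restricts on $U_jv_\varpi$ to $y_\varpi\iota$, where $\iota$ is the isometry onto $U_jv_{\theta\varpi}$ which commutes with $E_j,F_j$ and sends $v_\varpi$ to $v_{\theta\varpi}$. Compress $\msR^*\msK_1\msR\msK_2$ to a map between the tensor squares of these two spaces. Only the $R$-matrix of $U_j$ contributes, so the compression is $y_\varpi^2(\iota\otimes\iota)$ times a positive intertwiner. Evaluating on $v_{\kappa_j}$ and using \eqref{EqKappa}, we get $\ph(y_{\kappa_j})=\ph(y_\varpi)^2$. At $q=1$, the same evaluation shows that $\ph(y_{\kappa_j})\ph(y_\varpi)^{-2}$ is the eigenvalue of $\Ad(n)$ on the root space of $-\alpha_j$. This proves the claim.
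\end{proof}

\section{The quantum groupoid}

\subsection{Definition}

Over a finite commutative base, the measured quantum groupoids of Lesieur and Enock \cite{Les07,Eno08} can be described without relative tensor products, see \cite{BC17}. We only need the case where the left and right invariant weights coincide.

\begin{Def}
A \emph{unimodular measured quantum groupoid} over a finite set $\OO$ consists of a von Neumann algebra $N$, two commuting partitions of unity $(\bs_x)_{x\in\OO}$ and $(\bt_x)_{x\in\OO}$ by non-zero projections, an injective normal coassociative $*$-homomorphism $\Delta_N:N\to N\vt N$, and a normal semifinite faithful weight $\psi$. We require that the $\bs_x$ and $\bt_x$ lie in the centralizer of $\psi$, that
\begin{equation}\label{EqBase}
\Delta_N(\bs_x\bt_z)=\sum_y\bs_x\bt_y\otimes\bs_y\bt_z,
\end{equation}
and that, for all $X\in N^+$ with $\psi(X)<\infty$,
\begin{equation}\label{EqInv}
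(\id\otimes\psi)\Delta_N(X)=\sum_x\psi(\bs_xX\bs_x)\bs_x,\qquad(\psi\otimes\id)\Delta_N(X)=\sum_y\psi(\bt_yX\bt_y)\bt_y.
\end{equation}
It is \emph{transitive} if $\bs_x\bt_y\neq0$ for all $x,y$.
\end{Def}

\subsection{The coproduct}

Put $H=\bigoplus_xH_x$, and let $e_x\in M$ be the projection onto $H_x$. Choose an orthonormal basis $(\xi_a)$ of $H$ consisting of weight vectors of the $H_x$, with matrix units $m_{ab}$. We let $x$ itself index the highest weight vector of $H_x$, and we write $\bar a=x$ if $\xi_a\in H_x$. Put $p_x=m_{xx}$ and $p=\sum_xp_x$.

\begin{Def}
With $\widetilde N=\mcB(H)\vt\msA$, we put
\[
N=\alpha(p)\widetilde N\alpha(p),\qquad\bs_x=(e_x\otimes1)\alpha(p),\qquad\bt_y=\alpha(p_y).
\]
\end{Def}

Note that $e_x\otimes1$ commutes with $\alpha(M)$. Let $E=\sum_y\bt_y\otimes e_y$. The formula
\[
\Theta(X)=\sum_{a,b}\alpha(m_{\bar aa})X\alpha(m_{b\bar b})\otimes m_{ab}
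\]
defines a normal $*$-isomorphism $\Theta:\widetilde N\to E(N\vt\mcB(H))E$. It satisfies $\Theta(\alpha(m))=E(1\otimes m)$ for $m\in M$, and $\Theta(e_x\otimes1)=E(\bs_x\otimes1)$. Put
\[
\widetilde\Delta=(\Theta\otimes\id)(\id\otimes\Delta):\widetilde N\to N\vt\widetilde N.
\]
Since $(\id\otimes\Delta)\alpha=(\alpha\otimes\id)\alpha$, we have
\begin{equation}\label{EqBimod}
\widetilde\Delta(\alpha(m)X\alpha(m'))=(1\otimes\alpha(m))\widetilde\Delta(X)(1\otimes\alpha(m')),\qquad m,m'\in M.
\end{equation}
So $\widetilde\Delta$ restricts to an injective normal $*$-homomorphism $\Delta_N:N\to N\vt N$, and \eqref{EqBase} holds.

By \eqref{EqBimod} and the formula for $\Theta$, we have $(\Delta_N\otimes\id)\Theta=(\id\otimes\Theta)\widetilde\Delta$. By coassociativity of $\Delta$, we have $(\widetilde\Delta\otimes\id)(\id\otimes\Delta)=(\id\otimes\id\otimes\Delta)\widetilde\Delta$. Together these give $(\Delta_N\otimes\id)\widetilde\Delta=(\id\otimes\widetilde\Delta)\widetilde\Delta$. Hence $\Delta_N$ is coassociative.

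\subsection{The invariant weight}

Write $\Phi_{\mid M}=\Tr_D:=\Tr(D\,\cdot)$ with $D\in M$. By Lemma \ref{LemMod} and \eqref{EqCornerComm}, $D$ is a positive multiple of $|z_\rho|$ on each $H_x$. In particular $D\xi_a=D_a\xi_a$ for numbers $D_a>0$.

Consider the weight $\widetilde\psi=\Tr_{D^{-1}}\otimes\Phi$ on $\widetilde N$. In its modular group, the right translation on the first factor cancels the left translation on the second. Hence
\begin{equation}\label{EqModAlpha}
\sigma^{\widetilde\psi}_t(\alpha(m))=\alpha(D^{it}mD^{-it}),\qquad m\in M.
\end{equation}
So the $\bs_x$ and $\bt_y$ lie in the centralizer of $\widetilde\psi$. The formula
\[
\psi(X)=\sum_yD_y^{-1}\widetilde\psi(\bt_yX\bt_y)
\]
therefore defines a normal semifinite faithful weight on $N$, with the $\bs_x$ and $\bt_y$ in its centralizer. By \eqref{EqModAlpha}, $\alpha(m_{a\bar a})$ is an eigenoperator with eigenvalue $(D_a/D_{\bar a})^{it}$. Consequently
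\begin{equation}\label{EqSplit}
\widetilde\psi=(\psi\otimes\Tr_D)\circ\Theta.
\end{equation}

\begin{Theorem}\label{TheoGroupoid}
The data $\LL=(N,\bs,\bt,\Delta_N,\psi)$ form a transitive unimodular measured quantum groupoid over $\OO$, and $N\cong\mcB(\ell^2)\vt L^\infty(T)$.
\end{Theorem}
\begin{proof}
Transitivity holds because $H_x*\pi_\reg$ contains every $H_y$. The description of $N$ follows from the one of $\msA$, because $p$ is $T$-invariant. It remains to prove \eqref{EqInv}. We realize $L^2(B)$ inside the Hilbert--Schmidt operators on $H$ by $m\mapsto mD^{1/2}$. The $m_{ab}$ with $\bar a=\bar b$ then form an orthonormal basis.

\emph{Left invariance.} Take $\xi$ in the domain of $D^{-1/2}$, and $\eta=\sum_c\xi_c\otimes\eta_c$ in the range of $\alpha(p)$. Consider
\[
\vartheta=\sum_{\bar c=\bar d}D_d^{-1/2}\langle\xi,\xi_d\rangle\,m_{cd}\otimes\eta_c\in L^2(B)\otimes L^2(A).
\]
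The coordinate of $\VV^*\vartheta$ at $m_{ab}$ is $D_b^{-1/2}(\xi^*\otimes1)\alpha(m_{ba})\eta$, which vanishes unless $a=\bar b$. As $\VV$ is unitary,
\[
\sum_bD_b^{-1}\|(\xi^*\otimes1)\alpha(m_{b\bar b})\eta\|^2=\|\vartheta\|^2=\sum_x\|D^{-1/2}e_x\xi\|^2\,\|\bs_x\eta\|^2.
\]
Summing over rank one operators, we get for all $k\in\mcB(H)^+$ with $\Tr_{D^{-1}}(k)<\infty$ that
\[
(\id\otimes\Tr_{D^{-1}})\Theta(k\otimes1)=\sum_x\Tr_{D^{-1}}(e_xke_x)\,\bs_x.
\]
Now let $X\in N^+$ have finite weight, and take $k=(\id\otimes\Phi)(X)$. By invariance of $\Phi$, the left hand side is $(\id\otimes\widetilde\psi)\Delta_N(X)$. This proves left invariance of $\widetilde\psi$ on $N$. By \eqref{EqBimod}, it persists when we rescale by a function of the $\bt_y$, so it holds for $\psi$.

\emph{Right invariance.} Let $X\in N^+$ have finite weight. Put $F=(\psi\otimes\id)\Delta_N(X)$, a priori a closed positive form affiliated with $N$, and put $F_0=\sum_y\psi(\bt_yX\bt_y)\bt_y$. Let $m\in M$ be a finite combination of matrix units. By \eqref{EqBimod}, \eqref{EqSplit} and invariance of $\Phi$,
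\[
(\Tr_D\otimes\id)\big(\alpha(m)^*F\alpha(m)\big)=(\widetilde\psi\otimes\id)(\id\otimes\Delta)\big(\alpha(m)^*X\alpha(m)\big)=\widetilde\psi\big(\alpha(m)^*X\alpha(m)\big)1.
\]
By \eqref{EqSplit} again, the last expression equals
\[
\sum_y\psi(\bt_yX\bt_y)\,\Phi(m^*p_ym)1=(\Tr_D\otimes\id)\big(\alpha(m)^*F_0\alpha(m)\big).
\]
By polarization, the forms $F$ and $F_0$ agree on the span of the vectors $\alpha(m)(D^{1/2}\otimes\eta)$ with $\eta\in L^2(A)$. This span is dense in $L^2(B)\otimes L^2(A)$, since $\VV$ is unitary. As $F$ is closed and $F_0$ is bounded, they agree on that whole space. In other words, $\bs_xF\bs_x=\bs_xF_0\bs_x$ for all $x$. Finally, $F=\sum_x\bs_xF\bs_x$, because the $\bt_x$ lie in the centralizer of $\psi$ and $(\bt_x\otimes1)\Delta_N(1)=(1\otimes\bs_x)\Delta_N(1)$. So $F=F_0$.
\end{proof}

\section{Unitary representations}

Let $C=A/AB_+$ with $B_+=B\cap\ker\varepsilon$, and let $\mcI$ be the restricted dual of $C$. We recall that non-degenerate Hilbert space representations of $\mcD=\mcD(B,\mcI)$ correspond to unitary Doi--Koppinen modules for $(A,B,C)$ with complete isotypical components \cite{DeC24a}.

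\subsection{Equivariant correspondences}

By an \emph{equivariant correspondence} we mean a self-dual right Hilbert $M$-module $\mcE$, with a normal unital left action of $M$ and a normal coaction $\alpha_\mcE:\mcE\to\mcE\vt\msA$. We require that
\[
\alpha_\mcE(m\zeta m')=\alpha(m)\alpha_\mcE(\zeta)\alpha(m'),\qquad\langle\alpha_\mcE(\zeta),\alpha_\mcE(\zeta')\rangle=\alpha(\langle\zeta,\zeta'\rangle),
\]
and that $\alpha_\mcE(\mcE)$ generates $\mcE\vt\msA$ as a right module. These objects form a W$^*$-tensor category under the tensor product over $M$.

\begin{Lem}\label{LemTak}
The W$^*$-tensor category of representations of $\mcD$ is equivalent to the one of equivariant correspondences.
\end{Lem}
\begin{proof}
Takeuchi's functor $F(V)=V\square^CA$ is an equivalence from Doi--Koppinen modules to $B$-bimodules in right $A$-comodules \cite{Tak79}. Its inverse is $\mcE_0\mapsto\mcE_0/\mcE_0B_+$. The tensor product of representations of $\mcD$ is defined so that $F$ is monoidal, see \cite[Section 2.2]{DCDT24b} and \cite[Section 3.2]{DeC24b}. Only the completions need comment.

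Let $V$ be the algebraic part of a representation $\pi$. Then $F(V)\subseteq V\odot A$ has the $B$-valued inner product inherited from $\langle v\otimes a,v'\otimes a'\rangle=\langle v,v'\rangle a^*a'$. Its left action is a restriction of $\pi*\pi_\reg$. This representation is normal on $M$, since the vectors $v\otimes1$ induce multiples of $\Phi$ and are cyclic for its commutant. So the self-dual completion of $F(V)$ is an equivariant correspondence. Its algebraic core is $F(V)$, because the isotypical components of $V$ are complete.

Conversely, the algebraic core $\mcE_0$ of an equivariant correspondence is a weakly dense $B$-bimodule, with a $B$-valued inner product and complete spectral subspaces. As $\varepsilon$ is bounded, $\varepsilon(\langle\cdot,\cdot\rangle)$ makes $\mcE_0/\mcE_0B_+$ the algebraic part of a representation of $\mcD$. Takeuchi's isomorphism $\mcE_0\cong F(\mcE_0/\mcE_0B_+)$ is isometric by equivariance of the inner product. Boundedness of $\varepsilon$ also shows that bounded morphisms correspond.
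\end{proof}

\subsection{Representations of the quantum groupoid}

A \emph{unitary representation} of $\LL$ consists of a Hilbert space $\mcK=\bigoplus_{x,y}\mcK_{xy}$, with projections $l_x$ and $r_y$ for the two gradings, and an element $\mcV\in\mcB(\mcK)\vt N$ such that
\begin{gather}
\mcV^*\mcV=\sum_yr_y\otimes\bt_y,\qquad\mcV\mcV^*=\sum_xl_x\otimes\bs_x,\label{EqRep1}\\
\mcV(l_x\otimes1)=(1\otimes\bt_x)\mcV,\qquad(r_y\otimes1)\mcV=\mcV(1\otimes\bs_y),\qquad(\id\otimes\Delta_N)\mcV=\mcV_{12}\mcV_{13}.\label{EqRep2}
\end{gather}
The tensor product of two representations is $\mcV_{13}\mcV'_{23}$, on the spaces $\bigoplus_y\mcK_{xy}\otimes\mcK'_{yz}$.

\begin{Theorem}\label{TheoRep}
The W$^*$-tensor categories of unitary representations of $\mcD$ and of $\LL$ are equivalent.
\end{Theorem}
\begin{proof}
We use Lemma \ref{LemTak}, and first forget the coactions. A correspondence $\mcE$ over $M$ is determined by the Hilbert spaces $\mcK_{xy}=p_x\mcE p_y$, through
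\[
\mcE=\bigoplus_{x,y}\mcK_{xy}\vt\mcB(H_y,H_x)\subseteq\mcK\vt\mcB(H).
\]
Here $k\in\mcK_{xy}$ is identified with $k\otimes m_{xy}$. This is a monoidal equivalence from correspondences to bigraded Hilbert spaces.

Now let $\alpha_\mcE$ be a coaction. It sends $\mcK=p\mcE p$ into $\mcK\vt N$, so we can define $\mcV$ by $\mcV(k\otimes1)=\alpha_\mcE(k)$. By the bimodule property,
\begin{equation}\label{EqCoact}
(\id\otimes\Theta)\alpha_\mcE(\zeta)=\mcV_{12}\zeta_{13},\qquad\zeta\in\mcE.
\end{equation}
We translate the axioms one at a time.
\begin{itemize}
\item Compatibility with the inner product is the first identity in \eqref{EqRep1}.
\item Compatibility with the left action of the $p_x$ is the first identity in \eqref{EqRep2}.
\item As $\Theta(e_x\otimes1)=E(\bs_x\otimes1)$, the map $\alpha_\mcE$ takes values in $\mcE\vt\msA$ exactly when the second identity in \eqref{EqRep2} holds and $\mcV\mcV^*\leq\sum_xl_x\otimes\bs_x$. Its image generates $\mcE\vt\msA$ exactly when this is an equality.
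\item Applying $\id\otimes\Theta\otimes\id$ to the coaction identity at $k\in\mcK$ gives the last identity in \eqref{EqRep2}.
\end{itemize}
Conversely, given $\mcV$, the relations show that the right hand side of \eqref{EqCoact} lies in the range of $\id\otimes\Theta$. So \eqref{EqCoact} defines a normal bimodule map $\alpha_\mcE$, and by the same list it is a coaction.

A bimodule map is equivariant if and only if its restriction to $\mcK$ intertwines the operators $\mcV$. Finally, the coaction of $\mcE\otimes_M\mcE'$ sends $k\otimes k'$ to $\alpha_\mcE(k)_{13}\alpha_{\mcE'}(k')_{23}$, which corresponds to $\mcV_{13}\mcV'_{23}$.
\end{proof}

\subsection{The two canonical representations}

Besides its regular representation on $L^2(B)\otimes L^2(\mcI)$, the double has a second canonical representation on $L^2(A)$. It is given by left multiplication and the right $C$-coaction \cite[Section 3]{DeC24b}.

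\begin{Theorem}\label{TheoSecond}
Let $(A,B,C)$ be any unitary Doi--Koppinen datum of coideal type, with $A$ of countable dimension. Then these two representations are quasi-equivalent. They are unitarily equivalent if the weak closure $M$ of $B$ is properly infinite.

In particular, they are unitarily equivalent for every inner $\theta\neq\id$, and for quantum $SL(2,\R)_t$ at every $t$.
\end{Theorem}
\begin{proof}
Every irreducible $C$-comodule embeds in a finite-dimensional $A$-comodule $V$. So the regular representation is quasi-equivalent to the sum of all $L^2(B)\otimes V$, with the diagonal coaction. The map $b\otimes v\mapsto bv_{(1)}\otimes v_{(0)}$ is an intertwiner from $L^2(B)\otimes V$ to a multiple of $L^2(A)$, and it is bounded and bounded below. For $V\subseteq A$, multiplication is a bounded intertwiner $L^2(B)\otimes V\to L^2(A)$, and the ranges of these maps are total. This proves quasi-equivalence.

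Let $M$ be properly infinite. It suffices to show that both representations have infinite multiplicity. The regular representation is induced from the $B$-representation $L^2(B)$ \cite[Section 3.1]{DeC24b}, which has infinite multiplicity.

For $L^2(A)$, let $\delta_A$ be the modular character, as in \cite[Section 1]{DeC24b}. Let $j(b)$ be right multiplication by $S^{-1}(\delta_A^{1/2}\rhd b)$. The identity $S^{-1}(b_{(2)})b_{(1)}=\varepsilon(b)1$ gives $S^{-1}(B_+)\subseteq AB_+$. So $j(b)$ commutes with the $C$-coaction, and hence with $\mcD$. The adjoint of right multiplication by $a$ is right multiplication by $\sigma_A(a^*)$, and $\sigma_AS^2(a)=\delta_A^{-1}(a_{(1)})a_{(2)}$. It follows that $j$ is a $*$-representation of $B$. The vector $1$ induces $\Phi$ and is cyclic for $j(B)'$, so $j$ is normal on $M$. Thus the commutant of $\mcD$ contains a unital copy of $M$, and is properly infinite.

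The last statement follows from Theorem \ref{TheoBlocks}.
\end{proof}

\section{The real forms of $\mcO_q(G)$}

\subsection{The algebras $\mcO_q(G_{xy})$}

\begin{Def}
For $x,y\in\OO$, we let $\mcO_q(G_{xy})$ be the algebra $\mcO_q(G)$ underlying $A$. We write its matrices of generators as $\sY=\sY_{xy}$, and give it the involution $\sY^*=y\sY^{-1}x^{-1}$.
\end{Def}

This involution is the compact one composed with torus translations. It has order two because $x^2=y^2$ is central. The coproduct gives $*$-homomorphisms $\mcO_q(G_{xz})\to\mcO_q(G_{xy})\odot\mcO_q(G_{yz})$. In particular $\mcO_q(G_{xx})$ is a Hopf $*$-algebra, dual to the real form $E_i^*=\alpha_i(x)F_iK_i$ of $U_q(\mfg)$. By Theorem \ref{TheoBlocks}, it quantizes $L$.

\begin{Exa}
For $L=SU(1,1)$ we have $\OO=\{\pm\mathrm{diag}(i,-i)\}$. The first column of $\sY_{xy}$ satisfies $\sa^*\sa-\sfc^*\sfc=1$ if $x=y$, and $\sa^*\sa-\sfc^*\sfc=-1$ otherwise. These are the relations on the two components in \cite{Kor94,KK03}. Theorem \ref{TheoRep} identifies the irreducible representations of $\LL$ with those classified in \cite{DCDT24a}.
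\end{Exa}

\subsection{Smooth intertwiners}

For a representation $\pi$ of $A$ on $\mcK$, consider the Hilbert spaces
\[
\mcF_{xy}(\pi)=\Hom_B(H_y,H_x*\pi).
\]
The map $f\otimes f'\mapsto(f\otimes1)f'$ is a unitary
\begin{equation}\label{EqComp}
\bigoplus_y\mcF_{xy}(\pi)\otimes\mcF_{yz}(\pi')\cong\mcF_{xz}(\pi*\pi').
\end{equation}
The map $f\mapsto f\xi_y$ identifies $\mcF_{xy}(\pi_\reg)$ with the range of $\bs_x\bt_y$. Under this identification, $\Theta$ is conjugation by the unitary $f\zeta\mapsto f\otimes\zeta$. Hence $\Delta_N(X)$ is the operator $(\id\otimes\Delta)(X)$, transported by \eqref{EqComp}.

We call $f\in\mcF_{xy}(\pi)$ \emph{smooth} if $f\xi_y\in\mcS(H_x\otimes\mcK)$. Such an $f$ sends all of $H_y^0=B\xi_y$ to smooth vectors. We write $\mcF^\infty_{xy}(\pi)$ for the space of smooth intertwiners, and $\sT_x$ for the matrices of Lemma \ref{LemGauss} on $H_x$.

\begin{Prop}\label{PropY}
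There is a unique $*$-representation of $\mcO_q(G_{xy})$ on the pre-Hilbert space $\mcF_{xy}^\infty(\pi)$ such that
\begin{equation}\label{EqY}
\sT_x\,\sU\,f=(\sY f)\,\sT_y\qquad\textrm{on }H_y^0\otimes V.
\end{equation}
Here $\sU$ acts on $\mcK\otimes V$ through $\pi$, and $\sY f$ is the matrix with entries $\sY(\xi,\eta)f$. This representation is natural in $\pi$.
\end{Prop}
\begin{proof}
Put $\sS=\sT_x\sU$ and $\sZ'=\sU^*\sZ\sU$, acting on $\mcS(H_x\otimes\mcK)\otimes V$. The relations \eqref{EqT} hold for the pair $(\sS,\sZ')$. This is clear for the first and the third. For the second, use $\msR\sU_1\sU_2=\sU_2\sU_1\msR$ and the equivalent relation $\sU_1\msR\sU_2^*=\sU_2^*\msR\sU_1$:
\[
\sS_1\msR\sZ'_2=\sU_2^*\sT_{x,1}\msR\sZ_2\sU_1\sU_2=\sU_2^*\sZ_2\sT_{x,1}\sU_2\sU_1\msR=\sZ'_2\sS_1\msR.
\]

Define $\sY f=\sS f\sT_y^{-1}$. We have $\sZ'f=f\sZ$, and $(\sY f)_1=(\sS_1\msR)f(\sT_{y,1}\msR)^{-1}$. So the entries of $\sY f$ are $B$-linear maps from $H_y^0$ to the smooth vectors. An invariant Hermitian form on $H_y^0$ is determined by its value at $\xi_y$. These entries are therefore multiples of isometries, and they lie in $\mcF_{xy}^\infty(\pi)$.

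From $\sS_1\sS_2f=(\sY_1\sY_2f)\sT_{y,1}\sT_{y,2}$ we get $\sY_{V\otimes V'}=\sY_1\sY_2$. So we have a representation of the algebra $\mcO_q(G)$. For smooth $f,f'$,
\[
\sT_y^*(\sY f')^*x(\sY f)\sT_y=f'^*\sS^*x\sS f=f'^*\sZ'f=\langle f',f\rangle\,\sT_y^*y\sT_y.
\]
Hence $(\sY f')^*x(\sY f)=\langle f',f\rangle y$. Since $\sY$ is invertible, its entries have the required adjoints.
\end{proof}

\begin{Prop}\label{PropMon}
The unitary \eqref{EqComp} sends $\mcF^\infty_{xy}(\pi)\odot\mcF^\infty_{yz}(\pi')$ into $\mcF^\infty_{xz}(\pi*\pi')$. On this subspace, $\sY_{xz}(\xi,\eta)$ acts as $\sum_a\sY_{xy}(\xi,e_a)\otimes\sY_{yz}(e_a,\eta)$. Moreover, $\mcF_{xy}^\infty(\pi_\reg)$ is dense in $\mcF_{xy}(\pi_\reg)$.
\end{Prop}
\begin{proof}
Let $f\in\mcF^\infty_{xy}(\pi)$. From \eqref{EqY} we obtain, on $H_y^0$,
\[
\sT_x(\xi,\eta)f=\sum_{a,b}\pi\big(S^{-1}(\sU(e_a,\eta))\big)\,\big(\sY(\xi,e_b)f\big)\,\sT_y(e_b,e_a).
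\]
Taking for $\xi=\eta$ a unit vector of weight $-2k\rho$, we see that $(|z_\rho|^{-k}\otimes1)f|z_\rho|^m$ is bounded for $m$ large. So $f\otimes1$ is continuous on smooth vectors, and \eqref{EqY} extends to them. For smooth $f'$, the composition $(f\otimes1)f'$ is therefore smooth. Writing $\sU'$ for the matrix acting through $\pi'$, we get
\[
\sT_x\sU\sU'(f\otimes1)f'=(\sY f)\,\sT_y\sU'f'=(\sY f)(\sY f')\,\sT_z.
\]
This proves the first two claims.

The smooth intertwiners are dense for $\pi_i$, by Lemma \ref{LemMove}. For $\pi_T$ all intertwiners are smooth, because $z_\rho$ is $T$-invariant. By the first claim they are dense for $\pi_{w_0}*\pi_T$, and hence for its multiple $\pi_\reg$.
\end{proof}

\begin{Theorem}\label{TheoFunct}
The representation of $\mcO_q(G_{xy})$ on the dense subspace $\mcF^\infty_{xy}=\mcF_{xy}^\infty(\pi_\reg)$ of the range of $\bs_x\bt_y$ is faithful. The closures of its operators, extended by zero, are affiliated with $N$. The operator $\Delta_N\big(\overline{\sY_{xz}(\xi,\eta)}\big)$ extends
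\[
\bigoplus_y\sum_a\sY_{xy}(\xi,e_a)\otimes\sY_{yz}(e_a,\eta),\qquad\textrm{defined on }\bigoplus_y\mcF^\infty_{xy}\odot\mcF^\infty_{yz}.
\]
\end{Theorem}
\begin{proof}
The operators are closable, since they have densely defined adjoints. The commutant of $N$ is the compression of $1\otimes\msA'$, and $\msA'$ consists of intertwiners of $\pi_\reg$. So affiliation follows from naturality in $\pi$.

If $\pi$ is a multiple of $\pi_\reg$, then the closure of $\sY(\xi,\eta)$ on $\mcF^\infty_{xz}(\pi)$ is the corresponding multiple of its closure for $\pi_\reg$. Indeed, by naturality we can cut down with finite rank projections of the multiplicity space. The multiplicative unitary of $\msA$ identifies $\pi_\reg*\pi_\reg$ with such a multiple. So the closure for $\pi_\reg*\pi_\reg$ is $(\id\otimes\Delta)\big(\overline{\sY_{xz}(\xi,\eta)}\big)$. The statement about $\Delta_N$ now follows from Proposition \ref{PropMon}.

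For faithfulness, note that $\mcF_{xy}^\infty\neq0$ by transitivity. As the matrices $\sT$ are triangular, \eqref{EqY} gives
\begin{equation}\label{EqYCorner}
\sY(v_{w_0\lambda},v_\lambda)f=\big(|z_{w_0\lambda}|^{1/2}\otimes\sU(v_{w_0\lambda},v_\lambda)\big)\,f\,|z_\lambda|^{-1/2}.
\end{equation}
So these elements act injectively. They commute with their adjoints, which therefore act injectively too.

For $t\in T$, viewed as a character of $A$, the matrix $\sY$ acts on the line $\mcF_{yy}(t)$ by $t$. Since $\pi_\reg*t\cong\pi_\reg$, the kernel of our representation is stable under right translations by $T$. By \cite[Section 10.3]{Jos95}, every non-zero prime ideal with this property contains one of the elements $\sY(v_{w_0\lambda},v_\lambda)$ or one of their adjoints. If the kernel were non-zero, it would contain a product of its minimal primes, which are stable. It would then contain a product of injective operators, a contradiction.
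\end{proof}

\begin{Rem}
With respect to the natural trace on $\mcB(\ell^2)\vt L^\infty(T)$, the Haar state of $A$ has density proportional to $|\sU(v_{-\rho},v_\rho)|^2$ \cite{RY01}. By \eqref{EqYCorner}, the same formula holds for $\LL$. On each $\bs_x\bt_y$, the density of $\psi$ is a self-adjoint extension of a positive multiple of $\sY(v_{-\rho},v_\rho)^*\,\sY(v_{-\rho},v_\rho)$.
\end{Rem}

\section{Outlook}

We have shown that, in equal rank, the Hopf $*$-algebraic and the coideal quantization of a real semisimple Lie group come from one measured quantum groupoid. The following problems remain.

\begin{itemize}
\item For outer $\theta$, the centre of $M$ should be diffuse, already for complex groups. One then needs either a groupoid over a continuous base, or a further crossed product by a subtorus which makes the base finite.
\item For $SU(1,1)$, the normalizer in $G$ permutes the two base points, which explains why a quantum group exists in \cite{KK03}. For $SU(2,1)$ there is no such transitive symmetry. We have not proved that a quantum group cannot exist in this case.
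\item Theorem \ref{TheoRep} turns the tensor product of representations of $\mcD$ into an ordinary corepresentation product. We have not computed the resulting fusion rules, even for $SL(2,\R)$.
\end{itemize}

\end{document}
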